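\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\toro}{\mathbb{T}^1}

\theoremstyle{plain}
\newtheorem{MainThe}{Theorem}
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Le}[Pro]{Lemma}
\newtheorem{Cor}[Pro]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Pro]{Definition}
\newtheorem{Rem}[Pro]{Remark}
\numberwithin{equation}{section}

\title[Invariant measures for non-uniformly expanding skew-products]
{A short proof of the existence of absolutely continuous invariant
measures for non-uniformly expanding skew-products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{non-uniform expansion, skew-products, absolutely continuous
invariant measures}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Solano on skew-products over
expanding circle maps whose fiber maps have non-positive Schwarzian
derivative: if the fiber Lyapunov exponent is positive and bounded away
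from zero, then almost every point lies in the basin of one of finitely
many ergodic absolutely continuous invariant measures. The main tool is
an integral inequality for sequences of interval maps, proved by a
one-step induction. It replaces the combinatorial part of the original
argument.
\end{abstract}

\maketitle

\section{Introduction}

This note is about absolutely continuous invariant probabilities for maps
that have critical points and that expand only asymptotically, along
typical orbits.

Viana \cite{V2} conjectured that a smooth map whose Lyapunov exponents are
non-zero Lebesgue almost everywhere has a physical measure. For interval
maps with finitely many critical points and non-positive Schwarzian
derivative, Keller \cite{Ke} had shown that a positive exponent yields an
absolutely continuous invariant probability. Alves, Bonatti and Viana
\cite{ABV} obtained such measures in any dimension from non-uniform
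expansion, provided that orbits approach the critical set slowly. More
recent advances, such as those of Burguet \cite{Bu} for surface
diffeomorphisms and Delplanque \cite{De} for one dimensional maps, rely on
Yomdin theory and the entropy formula.

Solano \cite[Theorem A]{So} showed that slow recurrence is not needed for
a class of partially hyperbolic skew-products modelled on the maps of
\cite{V1}. His proof has two parts. The first extends
\cite[Theorem V.3.2]{dMvS} to sequences of interval maps and shows that
expanding orbits reach a fixed scale with positive frequency. It codes
orbits by words, splits the words into blocks, and counts the connected
components of the corresponding sets. The second part thickens vertical
intervals to two dimensional neighborhoods with bounded distortion, using
the domination, and then applies the covering arguments of \cite{ABV}.
Ara\'ujo and Solano \cite{AS} removed the domination and allowed very
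general base dynamics. They build measures on the vertical leaves, first
over an invertible base, and then pass to the general case.

We prove Solano's theorem from two inequalities on the interval. The first
one, Lemma \ref{main}, reads
\[
\int_J (p+3)^{-N_n(x)}\,|Df^n(x)|\,dx\le e^{\lambda n}|J|^s .
\]
Here $p$ bounds the number of critical points, $N_n(x)$ counts the times
before $n$ at which a neighborhood of $x$ in $J$ reaches a fixed scale,
and $s>0$ is small. It forces $N_n$ to grow linearly almost everywhere on
the set where $|Df^n|$ grows like $e^{2\lambda n}$. The second one,
Proposition \ref{density}, bounds the density of the mass carried forward
at those times. Both hold for an \emph{arbitrary} interval $J$. Taking $J$
to be the whole fiber produces invariant measures, and letting $J$ shrink
to a density point shows that there are finitely many. No coding of
orbits, distortion estimate, covering lemma, Pliss lemma or invertible
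extension is needed. Apart from standard measure theory and Birkhoff's
theorem, the only result we quote is the existence of an ergodic invariant
density for an expanding circle map.

The contribution of this note is the proof: Theorem \ref{A} below is a case
of the first main theorem of \cite{AS}. Several ingredients are also
borrowed. Hyperbolic-like times come from \cite{So}, after \cite{dMvS}.
Extracting an absolutely continuous part from averages of Lebesgue measure,
and deducing finiteness from a lower bound on the measure of invariant
sets, is the scheme of \cite{ABV}. It is applied to a product reference
measure in \cite{AS}. The convexity in Lemma \ref{convex} is classical,
see \cite{Mi}. A one-step estimate on fractional powers of lengths is in
the spirit of the growth lemmas for hyperbolic maps with singularities
\cite{CZ}, and the separation of the two ends of a long interval from its
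middle also appears in \cite{Bu,De}.

\subsection{Organization of the paper}
Section \ref{statements} contains the statements and Section \ref{prelim}
two standard facts. Theorem \ref{B}, on sequences of interval maps, is
proved in Section \ref{compositions}. The density bound is proved in
Section \ref{times}, and Theorem \ref{A} in Section \ref{acim}.

\section{Statement of the results}\label{statements}

Throughout, $I_0$ is a compact interval, $|E|$ is the Lebesgue measure of
$E\subset I_0$, and $\log 0=-\infty$. All sets are Borel.

\subsection{Skew-products with expansion along the fibers}
Let $M=\toro\times I_0$ and consider a $C^3$ map
\[
\varphi:M\to M,\qquad \varphi(\theta,x)=(g(\theta),f_\theta(x)),
\]
where $g$ is uniformly expanding. We write
$\varphi^n(\theta,x)=(g^n(\theta),f^n_\theta(x))$, and $D$ stands for the
derivative in $x$ when applied to fiber maps. Keeping the labels of
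\cite{So}, we assume:
\begin{enumerate}
\item[$(F_1)$] there is $p<\infty$ such that each $f_\theta$ has at most
$p$ critical points;
\item[$(F_3)$] $Sf_\theta\le0$ wherever $Df_\theta\neq0$, where
$SF=F'''/F'-\frac32(F''/F')^2$.
\end{enumerate}
The \emph{basin} of an invariant probability $\mu$ is the set of $z\in M$
such that $\frac1n\sum_{k<n}\delta_{\varphi^k(z)}\to\mu$ in the weak$^*$
topology. For $\lambda>0$, let
\[
Z(\lambda)=\Big\{(\theta,x)\in M:\
\liminf_{n\to\infty}\frac1n\log|Df^n_\theta(x)|>2\lambda\Big\}.
\]

\begin{MainThe}\label{A}
Assume $(F_1)$ and $(F_3)$, and let $\lambda>0$ be such that $Z(\lambda)$
has positive Lebesgue measure. Then $\varphi$ has finitely many ergodic
absolutely continuous invariant probabilities whose basins cover Lebesgue
almost all of $Z(\lambda)$.
\end{MainThe}

The main theorem of \cite{So} is the following statement, under two
further hypotheses that we do not use: partial hyperbolicity and a
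regularity condition $(F_2)$ near the critical set.

\begin{Cor}\label{solano}
Assume $(F_1)$ and $(F_3)$, and that for Lebesgue almost every $z\in M$
\begin{equation}\label{nue}
\liminf_{n\to\infty}\frac1n\sum_{j=0}^{n-1}
\log\|D\varphi(\varphi^j(z))^{-1}\|^{-1}>0 .
\end{equation}
Then $\varphi$ has an absolutely continuous invariant probability. If the
left side of \eqref{nue} is bounded away from zero, then there are only
finitely many ergodic ones, and their basins cover Lebesgue almost all
of $M$.
\end{Cor}

\begin{proof}
The derivative of $\varphi$ sends the vector $(0,1)$ to $(0,Df_\theta(x))$,
so $\|D\varphi(\theta,x)^{-1}\|^{-1}\le|Df_\theta(x)|$. Hence
$\bigcup_{j\ge1}Z(1/j)$ has full measure, and Theorem \ref{A} applies to
some $Z(1/j)$. If the left side of \eqref{nue} is at least $c>0$ almost
everywhere, then $Z(c/3)$ has full measure. In that case every ergodic
absolutely continuous invariant probability is one of those given by
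Theorem \ref{A}, because its basin has positive Lebesgue measure.
\end{proof}

\subsection{Sequences of one dimensional maps}
Given a sequence $\{f_k\}_{k\ge0}$ of $C^1$ maps of $I_0$, we write
$f^k=f_{k-1}\circ\dots\circ f_0$ and $f^0=\mathrm{id}$.

\begin{Def}\label{def}
Let $\delta>0$ and let $J=(a,b)\subset I_0$. We say that $k\ge0$ is a
\emph{hyperbolic-like time} for $x$ in $J$ if there is an open interval
$T$, with $x\in T\subset J$, such that
\[
Df^k\ne0\ \text{ on }T\qquad\text{and}\qquad
f^k(T)\supset[f^k(x)-\delta,\,f^k(x)+\delta].
\]
We denote by $H_k(J)$ the (open) set of such points $x$, and we put
\[
N_n(J,x)=\#\{0\le k<n:\ x\in H_k(J)\}.
\]
\end{Def}

\begin{MainThe}\label{B}
Suppose that each $f_k$ has at most $p$ critical points, and that the
derivatives $Df_k$ are uniformly bounded and uniformly equicontinuous.
Given $\lambda>0$, there is $\delta>0$ such that, for every open interval
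$J\subset I_0$ and Lebesgue almost every $x\in J$,
\[
\liminf_{n\to\infty}\frac1n\log|Df^n(x)|>2\lambda
\quad\Longrightarrow\quad
\liminf_{n\to\infty}\frac{N_n(J,x)}{n}\ge
\gamma:=\frac{\lambda}{\log(p+3)} .
\]
The same holds with $\limsup$ on both sides. The number $\delta$ depends
only on $\lambda$, $p$, $|I_0|$, and the common bound and modulus of
continuity of the $Df_k$.
\end{MainThe}

\begin{Rem}
In the notation of \cite{So}, $x\in H_k(J)$ implies $r_k(x)\ge\delta$. So
Theorem \ref{B} also gives \cite[Theorem B]{So} and its $\limsup$ version,
with lower bound $\gamma\delta$ for the averages of the $r_k$.
\end{Rem}

After an affine change of coordinate, we assume from now on that
$I_0=[0,1]$.

\section{Preliminary results}\label{prelim}

\subsection{The Schwarzian derivative}
The identity $S(F\circ G)=(SF\circ G)(G')^2+SG$ shows that, under $(F_3)$,
we have $Sf^k_\theta\le0$ wherever $Df^k_\theta\ne0$. We use this only
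through the next lemma.

\begin{Le}\label{convex}
Let $F$ be $C^3$ on an open interval $T$, with $F'\neq0$ and $SF\le0$, and
let $h:F(T)\to T$ be its inverse. Then $|h'|$ is convex.
\end{Le}

\begin{proof}
Differentiating $h'=1/(F'\circ h)$ twice gives
\[
\frac{h'''}{h'}=\frac{3(F'')^2-F'F'''}{(F')^4}\circ h .
\]
This is non-negative, since $SF\le0$ means $F'F'''\le\frac32(F'')^2$.
\end{proof}

\subsection{The reference measure}
A $C^2$ uniformly expanding circle map has an ergodic invariant
probability equivalent to Lebesgue measure \cite{KS}. Let $\nu$ be this
measure for $g$, and let $m$ be the product of $\nu$ and Lebesgue measure
on $I_0$. Then $m$ is equivalent to Lebesgue measure on $M$. For
$E\subset M$ write $E_\theta=\{x:(\theta,x)\in E\}$. Since $\nu$ is
invariant,
\begin{equation}\label{fubini}
\int|E_{g^k(\theta)}|\,d\nu(\theta)=m(E)\qquad\text{for all }k\ge0 .
\end{equation}
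By $(F_1)$, preimages of null sets under $f_\theta$ are null. As
$(\varphi^{-1}E)_\theta=f_\theta^{-1}(E_{g(\theta)})$, it follows that
\begin{equation}\label{nonsingular}
m(E)=0\quad\Longrightarrow\quad m(\varphi^{-1}E)=0 .
\end{equation}

\section{Compositions of one dimensional maps}\label{compositions}

We first fix the constants of Theorem \ref{B}. Take $\Gamma\ge e^\lambda$
such that $|Df_k|\le\Gamma$ for all $k$, and set
\[
q=p+3,\qquad s=\frac{\lambda}{\log\Gamma}\in(0,1],\qquad
\eta=q^{-1/s}\le\frac13 .
\]
Thus $\Gamma^s=e^\lambda$ and $\eta^s=1/q$. Choose $\epsilon>0$ such that
$|Df_k(x)-Df_k(y)|\le\eta$ for all $k$ whenever $|x-y|\le\epsilon$, and
let
\[
\delta=\eta\epsilon .
\]
The same constants serve for every shifted sequence $\{f_{j+k}\}_{k\ge0}$.

\begin{Le}\label{main}
For every $n\ge0$ and every open interval $J\subset I_0$,
\begin{equation}\label{key}
\int_J q^{-N_n(J,x)}\,|Df^n(x)|\,dx\le e^{\lambda n}|J|^s .
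\end{equation}
\end{Le}

\subsection{Proof of Theorem \ref{B}}
By \eqref{key}, the set of $x\in J$ where the integrand exceeds
$n^2e^{\lambda n}$ has measure at most $n^{-2}$. By the Borel--Cantelli
lemma, almost every $x\in J$ satisfies
\[
\log|Df^n(x)|\le\lambda n+2\log n+N_n(J,x)\log q
\]
for all large $n$. Divide by $n$ and take the $\liminf$, or the
$\limsup$. \qed

\subsection{Proof of Lemma \ref{main}}
The idea is to measure an interval by the $s$-th power of its length.
Stretching then costs at most a factor $e^\lambda$, and cutting into $q$
pieces costs nothing if the pieces shrink by the factor $\eta$. The only
pieces that fail to shrink are those at a hyperbolic-like time, and the
weight $1/q$ pays for them.

Let $J=(a,b)$, so that $H_0(J)=\{x:a+\delta<x<b-\delta\}$. Cut $J$ at the
critical points of $f_0$. If $|J|>\epsilon$, cut it also at $a+\delta$ and
$b-\delta$. This leaves at most $q$ open intervals $J_i$, each of which is
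mapped by $f_0$ diffeomorphically onto an open interval. Put $w_i=1/q$ if
$J_i\subset H_0(J)$, and $w_i=1$ otherwise. We claim that
\begin{equation}\label{onestep}
\sum_i w_i\,|f_0(J_i)|^s\le\Gamma^s|J|^s .
\end{equation}
If $|J|\le\epsilon$ and $J$ contains no critical point, then there is only
one piece and \eqref{onestep} is clear. Otherwise every term is at most
$\Gamma^s|J|^s/q$, because one of the following cases occurs.
\begin{itemize}
\item $|J|\le\epsilon$ and $J$ contains a critical point. Then
$|Df_0|\le\eta$ on $J$, so $|f_0(J_i)|\le\eta|J|\le\eta\Gamma|J|$.
\item $|J|>\epsilon$ and $J_i$ lies in $(a,a+\delta)$ or in
$(b-\delta,b)$. Then $|f_0(J_i)|\le\Gamma\delta\le\eta\Gamma|J|$.
\item $|J|>\epsilon$ and $J_i\subset H_0(J)$. Then $w_i=1/q$ and
$|f_0(J_i)|\le\Gamma|J|$.
\end{itemize}
This proves \eqref{onestep}.

We now prove \eqref{key} by induction on $n$, for all intervals and all
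shifts of the sequence at once. For $n=0$ it says that $|J|\le|J|^s$,
which holds since $|J|\le1$. Suppose it holds for $n$, and mark with a
tilde the objects attached to the sequence $\{f_{k+1}\}_{k\ge0}$. If
$x\in J_i$ and $f_0(x)\in\tilde H_k(f_0(J_i))$, then $x\in H_{k+1}(J)$: it
suffices to pull back the interval $T$ of Definition \ref{def} by
$f_0|_{J_i}$. Taking into account the time $0$ as well, we get
\[
q^{-N_{n+1}(J,x)}\le w_i\,q^{-\tilde N_n(f_0(J_i),f_0(x))}
\qquad\text{for }x\in J_i .
\]
The substitution $y=f_0(x)$ on each $J_i$, the induction hypothesis and
\eqref{onestep} now give
\begin{align*}
\int_J q^{-N_{n+1}(J,x)}|Df^{n+1}(x)|\,dx
&\le\sum_i w_i\int_{f_0(J_i)}q^{-\tilde N_n(f_0(J_i),y)}
|D\tilde f^n(y)|\,dy\\
&\le e^{\lambda n}\sum_i w_i\,|f_0(J_i)|^s
\le e^{\lambda(n+1)}|J|^s .
\end{align*}
This completes the induction. \qed

\section{Hyperbolic-like times}\label{times}

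We return to the setting of Theorem \ref{A}. Since $\varphi$ is $C^3$ and
$M$ is compact, Theorem \ref{B} applies to each of the sequences
$\{f_{g^k(\theta)}\}_{k\ge0}$, with constants $\delta$ and $\gamma$ that do
not depend on $\theta$. We write $H_k(\theta,J)$ for the corresponding
sets.

\begin{Pro}\label{density}
For all $\theta\in\toro$ and $k\ge0$, every open interval $J\subset I_0$
and every $E\subset I_0$,
\[
\big|H_k(\theta,J)\cap(f^k_\theta)^{-1}(E)\big|
\le\frac{|J|\,|E|}{2\delta}.
\]
\end{Pro}

\begin{proof}
Write $F=f_\theta^k$ and $H=H_k(\theta,J)$. Let $T$ be a connected
component of $\{x\in J:F'(x)\ne0\}$ and let $h$ be the inverse of $F|_T$.
If $y\in F(T\cap H)$, then $[y-\delta,y+\delta]\subset F(T)$. Since $|h'|$
is convex by Lemma \ref{convex},
\[
|h'(y)|\le\frac1{2\delta}\int_{y-\delta}^{y+\delta}|h'|
\le\frac{|T|}{2\delta}.
\]
Integrating over $E\cap F(T\cap H)$ gives
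$|T\cap H\cap F^{-1}(E)|\le|T|\,|E|/(2\delta)$. The components $T$ are
disjoint subsets of $J$ and cover $H$, so it remains to sum over $T$.
\end{proof}

Consider now $\mathcal H_k=\{(\theta,x):x\in H_k(\theta,(0,1))\}$. A point
$(\theta,x)$ lies in $\mathcal H_k$ exactly when there are $0<u<x<v<1$ such
that $Df^k_\theta\ne0$ on $[u,v]$ and both $f^k_\theta(u)$ and
$f^k_\theta(v)$ are at distance greater than $\delta$ from
$f^k_\theta(x)$. Hence $\mathcal H_k$ is open, and in particular
measurable. Integrating Proposition \ref{density} in $\theta$ and using
\eqref{fubini}, we obtain
\begin{equation}\label{density2}
m(\mathcal H_k\cap\varphi^{-k}E)\le\frac{m(E)}{2\delta}
\qquad\text{for all }E\subset M\text{ and }k\ge0 .
\end{equation}

\section{Absolutely continuous invariant measures}\label{acim}

Call a set $A\subset Z(\lambda)$ \emph{admissible} if $\varphi(A)\subset A$
and $m(A)>0$. By the chain rule, $Z(\lambda)$ itself is admissible. We show
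that every admissible set carries an absolutely continuous invariant
probability and has measure bounded away from zero. Theorem \ref{A} follows
from these two facts.

\subsection{Construction of the measures}

\begin{Pro}\label{existence}
If $A$ is admissible, there is an invariant probability absolutely
continuous with respect to the restriction $m|_A$.
\end{Pro}

\begin{proof}
Let
\[
\mu_n=\frac1n\sum_{k=0}^{n-1}\varphi^k_*(m|_A),\qquad
\rho_n=\frac1n\sum_{k=0}^{n-1}\varphi^k_*(m|_{A\cap\mathcal H_k}) .
\]
Clearly $\rho_n\le\mu_n$. Since
$A\cap\varphi^{-k}E\subset\varphi^{-k}(A\cap E)$, inequality
\eqref{density2} gives $\rho_n\le(2\delta)^{-1}m|_A$. By Theorem \ref{B},
Fubini's theorem and Fatou's lemma,
\[
\liminf_{n\to\infty}\rho_n(M)
=\liminf_{n\to\infty}\int_A\frac1n\sum_{k=0}^{n-1}
\mathbf 1_{\mathcal H_k}\,dm\ge\gamma\,m(A)>0 .
\]
Let $\mu$ and $\rho$ be weak$^*$ limits of $\mu_n$ and $\rho_n$ along a
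common subsequence. Then $\mu$ is invariant, because $\varphi$ is
continuous. Moreover $0\ne\rho\le\mu$ and $\rho\le(2\delta)^{-1}m|_A$.

Let $\mu'$ be the absolutely continuous part of $\mu$ with respect to
$m|_A$. It is the largest measure that is both $\le\mu$ and $\ll m|_A$, so
$\mu'\ge\rho$ is non-zero. Now $\varphi_*\mu'\le\varphi_*\mu=\mu$, and
$\varphi_*\mu'\ll m|_A$ by \eqref{nonsingular} and $\varphi(A)\subset A$.
Hence $\varphi_*\mu'\le\mu'$. The two measures have the same total mass, so
they are equal. Normalizing $\mu'$ finishes the proof.
\end{proof}

\subsection{Ergodicity and finiteness}

\begin{Pro}\label{size}
If $A$ is admissible, then $m(A)\ge2\gamma\delta$.
\end{Pro}

\begin{proof}
By Fubini's and Birkhoff's theorems, we may fix $\theta$ such that
$|A_\theta|>0$ and $\frac1n\sum_{k<n}|A_{g^k(\theta)}|\to m(A)$. Let
$J\subset I_0$ be an open interval. We apply Theorem \ref{B} with Fatou's
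lemma, and then Proposition \ref{density}, noting that
$f^k_\theta(A_\theta)\subset A_{g^k(\theta)}$. This gives
\[
\gamma\,|A_\theta\cap J|
\le\liminf_{n\to\infty}\frac1n\sum_{k=0}^{n-1}|A_\theta\cap H_k(\theta,J)|
\le\frac{|J|}{2\delta}\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}
|A_{g^k(\theta)}|
=\frac{|J|}{2\delta}\,m(A).
\]
Divide by $|J|$ and let $J$ shrink to a Lebesgue density point of
$A_\theta$.
\end{proof}

\begin{proof}[End of proof of Theorem \ref{A}]
By Proposition \ref{size}, a partition of $Z(\lambda)$ into admissible sets
has at most $1/(2\gamma\delta)$ elements. Choose one, $A_1,\dots,A_l$, with
$l$ as large as possible. If $\varphi^{-1}E=E$, then $A_i\cap E$ and
$A_i\setminus E$ are both mapped into themselves, so the maximality of $l$
implies
\begin{equation}\label{atom}
m(A_i\cap E)=0\qquad\text{or}\qquad m(A_i\setminus E)=0 .
\end{equation}
Let $\mu_i\ll m|_{A_i}$ be an invariant probability given by Proposition
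\ref{existence}. By \eqref{atom} it is ergodic. Its basin $B_i$ satisfies
$\varphi^{-1}B_i=B_i$, and $\mu_i(B_i)=1$ by Birkhoff's theorem. Thus
$m(A_i\cap B_i)>0$, and \eqref{atom} gives $m(A_i\setminus B_i)=0$.
Therefore $B_1,\dots,B_l$ cover $Z(\lambda)$ up to a set of zero Lebesgue
measure.
\end{proof}

\end{document}
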